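# The instance-optimal sample complexity of approximate Nash equilibria in zero-sum matrix games

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many noisy samples of its entries are needed to find an ε-Nash equilibrium of a given zero-sum game? Maiti posed this as an open problem at COLT 2025. We define an explicit gap quantity $H_\varepsilon(A)$ for every $n\times m$ game. We prove that the optimal expected number of samples is $\Theta(H_\varepsilon(A)\log(1/\delta))$ for every error probability $\delta\le1/100$, provided the value of the game is bounded away from the ends of the payoff range. One algorithm attains this on all games at once, up to an additive $O(H_\varepsilon\log^2H_\varepsilon)$, and an additive $\Omega(H_\varepsilon\log H_\varepsilon)$ is unavoidable. No uniqueness, non-degeneracy or support assumption is made. The lower bound is a dimension-free form of the answer-dependent change of measure of Song and Fellouris.

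## 1. Introduction

### 1.1 The problem

Let $A\in[-1,1]^{n\times m}$ be unknown, with $N=n+m\ge3$. The row player maximizes. A query $(i,j)$ returns $A_{ij}$ plus noise that is centred and 1-sub-Gaussian, conditionally on the past and on the query.

An *action* is a row or a column. A *profile* $z=(x,y)$ is a pair of mixed strategies, viewed as a vector in $\mathbb R^N$ indexed by actions. For a profile $z$ and $f\in\mathbb R^N$, put
$$g(z)=(Ay,\,-A^{\top}x),\qquad M(f)=\max_{\text{rows }i}f_i+\max_{\text{columns }j}f_j,\qquad \operatorname{gap}(z)=M(g(z)).$$

A profile is an *ε-Nash equilibrium* (ε-NE) if neither player gains more than ε by deviating. The gap is the sum of the two gains. So a profile of gap at most ε is an ε-NE, and an ε-NE has gap at most $2\varepsilon$. We take $0<\varepsilon\le1$.

An algorithm is *$(\varepsilon,\delta)$-correct* if, on every instance, it stops almost surely and returns an ε-NE with probability at least $1-\delta$. Let τ be its number of queries. Let $T^*(A,\varepsilon,\delta)$ be the infimum of $\mathbb E_A\tau$ over all such algorithms, under standard Gaussian noise.

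Maiti [1] asks: "What is the optimal instance-dependent sample complexity to find an approximate Nash equilibrium in two-player zero-sum matrix games?"

### 1.2 Previous results

* **Worst case.** Self-play of no-regret bandit algorithms uses $\tilde O(N/\varepsilon^2)$ queries (see [2, 5]).
* **Two columns.** Maiti, Jamieson and Ratliff [3] determine the complexity of $2\times2$ games up to logarithms and give bounds for $n\times2$ games. They leave $n\times m$ games open.
* **Strict pure equilibria.** Let $H_1$ be the sum of inverse squared gaps in the row and column of the saddle point. Zhou, Li and Zhu [4] prove the lower bound $\Omega(H_1\log(1/\delta))$. Maiti, Boczar, Jamieson and Ratliff [5] achieve $O(H_1\log(nm\log H_1/\delta)\log(nm))$. For exact best-arm identification ($m=1$), the finer logarithmic factors are now known [6, 7].
* **General games as $\delta\to0$.** Poiani, Bernasconi and Celli [8], extending Degenne and Koolen [9], give an asymptotically optimal algorithm. Its complexity is an implicit max–min expression, and the lower bound is a limit with $A$ and ε fixed. Non-asymptotic lower bounds with multiple correct answers are described as an open problem in [10].
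* **General games, weaker goals.** Ito, Luo, Tsuchiya and Wu [11] prove instance-dependent pseudo-regret bounds, which control the gap of the *expected* average play. Jiang and Zhang [12] control the *bias* of an estimated equilibrium.

To my knowledge, no matching bounds at a fixed confidence level were known for general mixed equilibria.

### 1.3 New results

Let $\Delta_a(z)\ge0$ be the amount by which $g_a(z)$ falls short of the payoff of a best response of the same player. Define
$$\operatorname{cost}_\varepsilon(z)={\sum_a}'\frac1{(\Delta_a(z)+\varepsilon)^2},\qquad H=H_\varepsilon(A)=\min_{\operatorname{gap}(z)\le\varepsilon}\operatorname{cost}_\varepsilon(z).$$
The prime means that one best response of each player is omitted. Omitting any other row and column gives a sum at least as large. Note that $(N-2)/9\le H\le (N-2)/\varepsilon^2$.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

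**Theorem 1 (the complexity of each game).** Let $\delta\le1/100$ and $\rho=1-|\operatorname{val}(A)|$. Then
$$T^*(A,\varepsilon,\delta)\le C\,H\log(1/\delta).$$
If $\varepsilon\le\rho/35$, then also
$$T^*(A,\varepsilon,\delta)\ge c\,\rho^2H\log(1/\delta).$$

**Theorem 2 (one algorithm for all games).** For $\delta\le1/2$ there is an $(\varepsilon,\delta)$-correct algorithm, given only $n,m,\varepsilon,\delta$, such that on every instance
$$\mathbb E\tau\le C\,H\big(\log(1/\delta)+\log^2(2+H)\big).$$

**Theorem 3 (an extra logarithm is necessary).** Let $n$ be large, $\varepsilon\le1/(40n)$ and $\delta\le1/4$. Every $(\varepsilon,\delta)$-correct algorithm has $\mathbb E_A\tau\ge c\,n\log n/\varepsilon^2$ on some $n\times n$ game $A$. For $\varepsilon=1/(40n)$, this is $\Omega(H\log H)$.

**The factor ρ.** Some dependence on ρ is needed, because the algorithm knows the payoff range. The all-ones $n\times1$ matrix has $H=(n-1)/\varepsilon^2$, yet it suffices to check that one entry exceeds $1-\varepsilon$.

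The factor disappears if algorithms must be correct on $[-2,2]^{n\times m}$. Then $T^*=\Theta(H\log(1/\delta))$ for *every* $A\in[-1,1]^{n\times m}$, $\varepsilon\le1/35$ and $\delta\le 1/100$. To see this, replace the ceiling 1 by 2 in §2.2, and halve all observations in the upper bounds.

**Examples.** A strict saddle point gives $H\le H_1$ for all ε. An equilibrium at which all but $k$ actions have $\Delta_a\ge\Delta$ gives $H\le k/\varepsilon^2+N/\Delta^2$.

It is essential to minimize over *approximate* equilibria. For $A=\begin{pmatrix}p&0\\-1&p\end{pmatrix}$ with $0<p\le1/2$ and $\varepsilon=2p^2$, the unique equilibrium has cost $2/\varepsilon^2$. But $x=(1,0)$, $y=(2p,1-2p)$ shows that $H\le4/\varepsilon$.

### 1.4 Where the ideas come from

Song and Fellouris [13] study sequential multiple testing in which a few mistakes are tolerated, so that many answers are correct. Their key idea is to use *a different change of measure for each correct answer*. They then sum over the finitely many answers and let the error probability tend to zero.

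Here the answers form a continuum and δ is fixed, so that sum is unavailable. Instead we place all alternatives under one heavy-tailed product prior. After seeing the answer, we keep the part of the prior that refutes it. The prior's tail is chosen so that nothing is lost in the dimension.

The algorithm uses Tsallis regularization and self-bounding [14], as applied to self-play in [11]. The exponent $2/3$, with sampling decoupled from play, comes from Rouyer and Seldin [15]. The guess-and-verify outer loop follows [16, 5]. The new step is a restart scheme that turns the regularizer's dual variables into a nearly cheapest certificate of equilibrium.

## 2. The lower bound

### 2.1 Simultaneous confidence bounds of data-dependent width

Consider an adaptive, possibly randomized procedure with an unknown parameter $\theta\in[0,1]^n$. At step $t$ it chooses $i_t\in[n]$ and $a_t\in[0,3]$, and observes $Y_t\sim\mathcal N(a_t\theta_{i_t},1)$. It stops at an almost surely finite time τ and outputs $b_1,\dots,b_n\in(0,1]\cup\{\infty\}$.

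**Lemma 4.** Let $h>0$ and $\delta\le1/100$. Suppose that
$$\mathbb P_\theta(\exists i:\theta_i\ge b_i)\le\delta\ \text{ for all }\theta,\qquad \mathbb P_0\Big(\sum_i b_i^{-2}\ge h\Big)\ge0.07 .$$
Then $\mathbb E_0\tau\ge c\,h\log(1/\delta)$.

*Proof.* Put $\lambda=1/h$ and $u=\lambda\,\mathbb E_0\tau$. We may assume $u<\infty$.

**The prior.** Let $\vartheta_0=0$ and $\pi_0=2/3$. For $k\ge1$, let $\vartheta_k=\min(1,2^k\sqrt\lambda)$ and $\pi_k=4^{-k}$. Then, for all $k$ and all $s>0$,
$$\pi_k\vartheta_k^2\le\lambda,\qquad \sum_k\pi_k\vartheta_k\le\sqrt\lambda,\qquad \sum_{k:\vartheta_k\ge s}\pi_k\le\frac{4\lambda}{3s^2},\qquad \sum_k\pi_k\vartheta_k^4\le3\lambda. \tag{1}$$
The last bound follows by integrating the third against $4s^3\,ds$ on $[0,1]$.

Let $S_i(t)$ and $V_i(t)$ be the sums of $a_rY_r$ and $a_r^2$ over the steps $r\le t$ with $i_r=i$. Let
$$L_{ik}(t)=\exp\big(\vartheta_kS_i(t)-\vartheta_k^2V_i(t)/2\big).$$
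An omitted time argument means τ. Put
$$\Lambda_i=\sum_{k\ge0}\pi_k\min(L_{ik},2)\in[2/3,4/3].$$

**The answer-dependent change of measure.** If $b_i<\infty$, let $k(i)$ be the least $k$ with $\vartheta_k\ge b_i$, and put $\ell_i=\pi_{k(i)}\min(L_{ik(i)},2)$. If $b_i=\infty$, put $\ell_i=0$.

Under $\theta=(\vartheta_{k_1},\dots,\vartheta_{k_n})$, the likelihood ratio against $\mathbb P_0$ is $\prod_iL_{ik_i}$. The output is wrong whenever $k_i=k(i)$ for some $i$. Average the error guarantee with weights $\prod_i\pi_{k_i}$, and cap each $L_{ik}$ at 2. This gives
$$\delta\ \ge\ \mathbb E_0\Big[\prod_i\Lambda_i-\prod_i(\Lambda_i-\ell_i)\Big]\ \ge\ \mathbb E_0\Big[\Big(1-e^{-\frac34\sum_i\ell_i}\Big)\prod_i\Lambda_i\Big]. \tag{2}$$

**The first factor.** Work on the event $\mathcal E=\{\sum_ib_i^{-2}\ge h\}$. Sums involving $k(i)$ run over those $i$ with $b_i<\infty$.

Minimality of $k(i)$ gives $\pi_{k(i)}\ge\frac14\min(1,\lambda b_i^{-2})$. Hence $Q:=\sum_i\pi_{k(i)}\ge1/4$. Jensen's inequality with weights $\pi_{k(i)}/Q$, followed by Cauchy–Schwarz and (1), gives
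$$\sum_i\ell_i\ge Q\exp\Big(-\frac1Q\sum_i\pi_{k(i)}\big(\vartheta_{k(i)}|S_i|+\tfrac12\vartheta_{k(i)}^2V_i\big)\Big)\ge\tfrac14e^{-\Xi_1},$$
where
$$\Xi_1=2\Big(\lambda\sum_iS_i^2\Big)^{1/2}+2\lambda\sum_iV_i .$$
By concavity, $1-e^{-3s/16}\ge s/6$ on $[0,1]$. So on $\mathcal E$ the first factor in (2) is at least $e^{-\Xi_1}/6$.

Since $\mathbb E_0\sum_iS_i^2=\mathbb E_0\sum_iV_i\le9\,\mathbb E_0\tau$, we have $\mathbb E_0\Xi_1\le C(u+\sqrt u)$.

**The second factor.** Let $\sigma_{ik}$ be the first time at which $L_{ik}(t)>2$. Define
$$Z_i=\sum_{k\ge1}\pi_k\big(L_{ik}(\tau\wedge\sigma_{ik})-1\big),\qquad K_i=\sum_{k\ge1}\pi_kL_{ik}(\sigma_{ik})\mathbf 1\{\sigma_{ik}\le\tau\}.$$
Then $\Lambda_i\ge1+Z_i-K_i\ge2/3$. The logarithm has slope at most $3/2$ on $[2/3,\infty)$, and $\log(1+s)\ge s-s^2$ for $s\ge-1/3$. Therefore
$$\prod_i\Lambda_i\ge e^{-\Xi_2},\qquad \Xi_2=\Big|\sum_iZ_i\Big|+\sum_iZ_i^2+\frac32\sum_iK_i .$$

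Each $Z_i$ is the final value of a $\mathbb P_0$-martingale that moves only when $i_t=i$. By Minkowski's inequality and (1), its increments have conditional $L^2$ norm at most
$$\sum_k2\pi_k\big(e^{9\vartheta_k^2}-1\big)^{1/2}\le C\sqrt\lambda .$$
Only one of these martingales moves at each step. Hence $\mathbb E_0(\sum_iZ_i)^2=\sum_i\mathbb E_0Z_i^2\le Cu$.

It remains to bound $K_i$. Let $S_i^*=\max_{t\le\tau}|S_i(t)|$. If $\sigma_{ik}=t\le\tau$, then $\vartheta_kS_i^*\ge\log2$. Splitting according to whether $\vartheta_k|Y_t|\le1$, we also have
$$L_{ik}(t)\le2e^{3\vartheta_k|Y_t|}\le C\big(1+\vartheta_k^4Y_t^4e^{3|Y_t|}\big).$$
The last two bounds in (1) now give
$$K_i\le C\lambda(S_i^*)^2+C\lambda\sum_{t\le\tau:\,i_t=i}Y_t^4e^{3|Y_t|}.$$
Doob's $L^2$ inequality and Wald's identity yield $\sum_i\mathbb E_0K_i\le Cu$. Thus $\mathbb E_0\Xi_2\le C(u+\sqrt u)$.

**Conclusion.** By (2) and Jensen's inequality conditionally on $\mathcal E$,
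$$\delta\ge\tfrac16\,\mathbb E_0\big[\mathbf 1_{\mathcal E}\,e^{-\Xi_1-\Xi_2}\big]\ge\frac{0.07}6\,e^{-C(u+\sqrt u)}.$$
Since $\delta\le0.01<0.07/6$, this gives $u+\sqrt u\ge c\log(1/\delta)$. As $\log(1/\delta)\ge1$, it follows that $u\ge c\log(1/\delta)$. ∎

### 2.2 Proof of the lower bound in Theorem 1

Write $v=\operatorname{val}(A)$. If $\operatorname{gap}(z)\le2\varepsilon$, then $\max_i(Ay)_i\le v+2\varepsilon$.

**Step 1: every correct answer has cost at least $H/9$.** Let $\operatorname{gap}(z)\le2\varepsilon$, and let $z'$ be the midpoint of $z$ and an exact equilibrium. By convexity, $\operatorname{gap}(z')\le\varepsilon$.

For a row $i$ we have $(Ay')_i\le v+\varepsilon-\Delta_i(z)/2$, while $\max_k(Ay')_k\ge v$. Hence
$$\Delta_i(z')+\varepsilon\ge\max\big(\Delta_i(z)/2,\ \varepsilon\big)\ge(\Delta_i(z)+\varepsilon)/3 .$$
The same holds for columns. So $H\le\operatorname{cost}_\varepsilon(z')\le9\operatorname{cost}_\varepsilon(z)$.

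Now fix an $(\varepsilon,\delta)$-correct algorithm with output $z=(x,y)$. Below, gaps are computed in $A$ unless stated otherwise. By the symmetry $A\mapsto-A^\top$, we may assume that with $\mathbb P_A$-probability at least $0.495$ we have $\operatorname{gap}(z)\le2\varepsilon$ and the rows contribute at least $H/18$ to $\operatorname{cost}_\varepsilon(z)$.

**Step 2: choosing rows to leave unchanged.** Fix such an output. Put $\omega_i=(\Delta_i(z)+\varepsilon)^{-2}$, except that $\omega_i=0$ for one row of largest $x_i$. Then $\omega([n])\ge H/18$. Every other row has $x_i\le1/2$, so
$$\Omega:=\sum_i\omega_i(1-x_i)\ge\omega([n])/2 .$$

Let $R$ be a uniformly random set of rows. The product $x(R)\,\omega(R^c)$ lies in $[0,\Omega]$ and has mean $\Omega/4$. So it is at least $\Omega/8$ with probability at least $1/7$. In that case $x(R)\ge1/16$ and $\omega(R^c)\ge H/288$.

By Fubini's theorem there is a *fixed* set $R$ such that, with $\mathbb P_A$-probability at least $0.495/7>0.07$,
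$$\operatorname{gap}(z)\le2\varepsilon,\qquad x(R)\ge\tfrac1{16},\qquad\sum_{i\notin R}(\Delta_i(z)+\varepsilon)^{-2}\ge\tfrac{H}{288}. \tag{3}$$

**Step 3: the answer gives confidence bounds.** For $\theta\in[0,1]^n$, define $B^\theta\in[-1,1]^{n\times m}$ by
$$B^\theta_{ij}=A_{ij}+\theta_i(1-A_{ij})\mathbf 1\{i\notin R\}.$$
Run the algorithm on $B^\theta$ and subtract $A_{ij}$ from each observation. This is a procedure of the form in §2.1.

If the first two conditions in (3) hold, set
$$b_i=\frac{\Delta_i(z)+33\varepsilon}{1-(Ay)_i}\qquad(i\notin R).$$
In all other cases set $b_i=\infty$. The denominator is at least $\rho-2\varepsilon+\Delta_i(z)$, and $\rho-2\varepsilon\ge33\rho/35\ge33\varepsilon$. So every finite $b_i$ satisfies
$$b_i\le\min\{1,\ 35(\Delta_i(z)+\varepsilon)/\rho\}.$$

Suppose $\theta_i\ge b_i$. Then $(B^\theta y)_i\ge\max_k(Ay)_k+33\varepsilon$, while the rows in $R$ are unchanged. In $B^\theta$ the row player therefore gains at least $33\varepsilon\,x(R)>\varepsilon$ by moving the mass on $R$ to row $i$. So the output is wrong, and $\mathbb P_\theta(\exists i:\theta_i\ge b_i)\le\delta$.

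By (3), Lemma 4 applies with $h=\rho^2H/(288\cdot35^2)$. ∎

## 3. Certificates

The function $M(f)=\max_z\langle z,f\rangle$ is monotone, subadditive and positively homogeneous. Also $\langle z,g(z')\rangle=-\langle z',g(z)\rangle$, so $\langle z,g(z)\rangle=0$.

A **certificate** is a triple $(z,o,w)$ consisting of:

* a profile $z$;
* a pair $o$ of one row and one column, called the *anchors*, also viewed as a pure profile;
* a vector $w\in\mathbb R^N$ with $w_a=0$ for $a\in o$ and $0<w_a\le1$ otherwise.

Its *padded gap* and *weight* are
$$G=M(g(z)+w)\ge\operatorname{gap}(z),\qquad W=\sum_{a\notin o}w_a^{-2}\ge N-2\ge N/3.$$

Let $o(a)$ be the anchor of the player who owns action $a$, and put $d_a(z)=g_a(z)-g_{o(a)}(z)$. For all profiles $z,z'$,
$$\langle z'-z,d(z)\rangle=\langle z',g(z)\rangle,\qquad\text{so}\qquad M(g(z)+f)=M(d(z)+f)-\langle z,d(z)\rangle. \tag{4}$$
For a certificate $(z,o,w)$ and any profile $z'$, the inequality $\langle z',g(z)+w\rangle\le G$ gives
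$$\langle z',w\rangle\le G+\langle z,g(z')\rangle\le G+\operatorname{gap}(z'),\qquad \langle z,w\rangle\le G. \tag{5}$$

**Lemma 5 (existence).** For each $\gamma\in(0,1]$ there is a certificate with $G\le\gamma\varepsilon$ and $W\le81H/\gamma^2$.

*Proof.* Let $z$ attain $H$, let $o$ be a pair of best responses to $z$, and let $w_a=\min(1,\Delta_a(z)+\varepsilon)$ for $a\notin o$. Then $G\le3\varepsilon$. Also $W\le9H$, because $\Delta_a(z)+\varepsilon\le3$.

Let $z^\circ$ be an exact equilibrium and $s=\gamma/3$. The certificate $(sz+(1-s)z^\circ,\,o,\,sw)$ has padded gap at most $sG$ and weight $W/s^2$. ∎

**Lemma 6 (rounding).** If $GW\le1/14$, then the certificate $(o,o,w/2)$ has padded gap $0$ and weight $4W$.

*Proof.* For $a\notin o$ we have $w_a\ge W^{-1/2}$. So (5) gives $p:=\sum_{a\notin o}z_a\le G\sqrt W$.

Since $d(z)+w$ vanishes on the anchors, (4) gives $d_a(z)+w_a\le G+\langle z,d(z)\rangle\le G+2p$. Also $|d_a(o)-d_a(z)|\le4p$. Hence, for $a\notin o$,
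$$d_a(o)+w_a\le7G\sqrt W\le\tfrac12W^{-1/2}\le w_a/2 .$$
Thus $M(d(o)+w/2)=0=\langle o,d(o)\rangle$, and (4) finishes the proof. ∎

To **probe** an action $a\notin o$ at $z$, draw an opponent action from $z$. Query the payoffs of $a$ and of $o(a)$ against it, with the sign appropriate to their player, and return the difference $X$. This takes two queries. By Hoeffding's lemma, conditionally on the past,
$$\mathbb EX=d_a(z)\in[-2,2],\qquad\mathbb Ee^{s(X-\mathbb EX)}\le e^{3s^2}\ \ (s\in\mathbb R),\qquad\mathbb EX^2\le10. \tag{6}$$

**Lemma 7 (verification).** Given a certificate and $\delta'\in(0,1)$, there is a test using $O(W\log(N/\delta'))$ queries with the following guarantee. With probability at least $1-\delta'$, it rejects if $\operatorname{gap}(z)>\varepsilon$ and accepts if $G\le\varepsilon/2$.

*Proof.* For $a\notin o$, let $\bar d_a$ be the mean of $\lceil48w_a^{-2}\log(2N/\delta')\rceil$ probes. Put $\bar d_a=0$ on $o$. Accept if and only if
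$$M(\bar d+w/2)-\langle z,\bar d-w/2\rangle\le\varepsilon .$$
By (6), with probability at least $1-\delta'$ we have $|\bar d_a-d_a(z)|\le w_a/2$ for all $a$. By (4) and (5), the left side then lies between $\operatorname{gap}(z)$ and $G+\langle z,w\rangle\le2G$. ∎

## 4. Finding a nearly cheapest certificate

### 4.1 The procedure

An **epoch** takes a parameter $\mu\in(0,1]$ and a certificate $(\bar z,o,w)$ with $w_a\ge\mu$ for $a\notin o$. Set
$$\nu=\mu^3,\quad\kappa=\tfrac1{256},\quad L=L_0\log(N/\mu),\quad T=\lceil L/\mu^2\rceil,\quad\eta=\frac1{4T}\le\frac{\mu^2}{4L},$$
where $L_0\ge10$ is a sufficiently large absolute constant.

Start with $D_0=-\kappa w$. For $t=1,\dots,2T$ do the following.

1. Let $z_t$ be the profile maximizing $\langle z,D_{t-1}\rangle+\frac32F_o(z)$, where $F_o(z)=\mu\sum_{a\notin o}z_a^{2/3}$.
2. For $a\notin o$, put $s_{t,a}=\mu z_{t,a}^{-1/3}\ge\mu$ and $q_{t,a}=\mu^2/\min(w_a,s_{t,a})^2\le1$.
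3. For each $a\notin o$, with probability $q_{t,a}$ probe $a$ at $z_t$ and set $\hat d_{t,a}=X/q_{t,a}$. Otherwise set $\hat d_{t,a}=0$.
4. Put $s_{t,a}=\hat d_{t,a}=0$ for $a\in o$, and $D_t=D_{t-1}+\eta\hat d_t$.

Finally, draw $U$ independently and uniformly from $\{T,\dots,2T-1\}$. The output certificate $(\bar z',o',w')$ has
$$\bar z'=\frac{2\kappa\bar z+\eta\sum_{t\le U}z_t}{2\kappa+\eta U}.$$
Its anchors $o'$ are a row and a column of largest mass in $z_{U+1}$. We set $w'_a=0$ on $o'$, $w'_a=\mu$ on $o\setminus o'$, and $w'_a=\min(1,s_{U+1,a})$ elsewhere. In particular $w'_a\ge\mu$ for $a\notin o'$.

**Search$(R)$** starts from any certificate with $w_a=1$ off the anchors. It runs epochs with $\mu=1,\frac12,\dots,2^{-(R-1)}$, passing each output to the next epoch.

**Proposition 8.** Let $(z^*,o^*,w^*)$ be any certificate, with padded gap $G^*$ and weight $W^*$. The output of Search$(R)$ satisfies
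$$\mathbb E[G+8^{-R}W]\le C(G^*+8^{-R}W^*).$$
The expected number of queries is at most $CR(R+\log N)(W^*+8^RG^*)$.

### 4.2 Proof of Proposition 8

In Steps 1–5 we analyse one epoch, conditionally on its input, which has padded gap $G$ and weight $W$. Primes refer to the output, and $d$ is taken relative to the input anchors $o$. Define
$$\Gamma=G^*+\nu W^*\ge\nu N/3,\qquad b=\mu|o\setminus o^*|,\qquad \Phi=\eta\sum_{t\le2T}\mathbb EF_{o^*}(z_t).$$
Note that $F_o\le F_{o^*}+b$ and $2T\eta=1/2$.

**Step 1: the potential.** For $D$ vanishing on $o$, let
$$\Psi(D)=\max_z\big\{\langle z,D\rangle+\tfrac32F_o(z)\big\}.$$
Take $\lambda_{\rm row},\lambda_{\rm col}\ge0$, and write $\lambda_a$ for the multiplier of the player who owns $a$. Suppose $\lambda_a>D_a$ for all $a\notin o$. Since $\frac32\mu p^{2/3}-sp\le\nu/(2s^2)$ for $p\ge0$ and $s>0$,
$$\Psi(D)\le\lambda_{\rm row}+\lambda_{\rm col}+\frac\nu2\sum_{a\notin o}(\lambda_a-D_a)^{-2}. \tag{7}$$
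In particular, taking both multipliers zero gives $\Psi(D_0)\le\nu W/(2\kappa^2)$.

The maximization is over the non-anchor coordinates, which have total mass at most 1 for each player. These coordinates are positive at the optimum, because $p^{2/3}$ has infinite slope at 0. For $D=D_{t-1}$, the KKT conditions give nonnegative multipliers with $\lambda_a-D_{t-1,a}=s_{t,a}$ for $a\notin o$, and with equality in (7). Consequently
$$M(D_{t-1}+s_t)\le\Psi(D_{t-1}). \tag{8}$$

We next show that, for every $e$ vanishing on $o$,
$$\Psi(D_{t-1}+e)\le\Psi(D_{t-1})+\langle z_t,e\rangle+\sum_{a\notin o}\Big[\frac{4\nu e_a^2}{s_{t,a}^4}+\Big(e_a-\frac{s_{t,a}}2\Big)_+\Big]. \tag{9}$$
Replace each $e_a$ by $\min(e_a,s_{t,a}/2)$. This lowers the left side by at most the sum of the positive parts, and it increases neither $e_a$ nor $e_a^2$. Now apply (7) with the KKT multipliers of $D_{t-1}$. Inequality (9) follows from $z_{t,a}=\nu/s_{t,a}^3$ and from $(1-r)^{-2}\le1+2r+8r^2$ for $r\le1/2$.

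**Step 2: growth of the potential.** Take $e=\eta\hat d_t$ in (9) and condition on the past. Since $q_{t,a}\ge\mu^2/s_{t,a}^2$, (6) shows that the quadratic terms have total expectation at most
$$\frac{40\eta^2}{\mu^2}\sum_{a\notin o}\frac{\nu}{s_{t,a}^2}=\frac{40\eta^2}{\mu^2}F_o(z_t)\le\eta F_o(z_t).$$
Since $q_{t,a}s_{t,a}\ge\mu^2\ge4L\eta$, each positive part has expectation at most
$$\eta\,\mathbb E(X-2L)_+\le\eta e^{5-2L}\le\eta\nu/N .$$
Put $P_t=\Psi(D_t)-\eta\sum_{r\le t}\langle z_r,d(z_r)\rangle$. As $\hat d_t$ is conditionally unbiased for $d(z_t)$, summing gives
$$\mathbb EP_t\le C(\nu W+b+\Phi+\Gamma)\qquad(0\le t\le2T). \tag{10}$$

**Step 3: self-bounding.** We have $\Psi(D_{2T})\ge\langle z^*,D_{2T}\rangle$. Unbiasedness and (4) therefore give
$$\mathbb EP_{2T}\ge-\kappa\langle z^*,w\rangle+\eta\sum_t\mathbb E\langle z^*,g(z_t)\rangle .$$
By (5), $\langle z^*,w\rangle\le G+G^*$ and $\langle z_t,w^*\rangle\le G^*+\langle z^*,g(z_t)\rangle$. Hence
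$$\eta\sum_t\mathbb E\langle z_t,w^*\rangle\le\mathbb EP_{2T}+G+G^*.$$

For $p\ge0$ and $s>0$ we have $\mu p^{2/3}\le sp+\nu/s^2$, as one sees by comparing $p^{1/3}$ with $\mu/s$. Apply this with $p=z_{t,a}$ and $s=\theta w_a^*$, for $a\notin o^*$ and a parameter $\theta>0$. We get
$$\Phi\le\theta(\mathbb EP_{2T}+G+G^*)+\theta^{-2}\nu W^*.$$
Insert (10) and absorb the multiple of Φ into the left side. For all θ below an absolute constant,
$$\Phi\le C\theta(G+\nu W+b)+C\theta^{-2}\Gamma, \tag{11}$$
where $C$ does not depend on θ.

**Step 4: estimation error.** Let
$$\xi_t=\eta\sum_{r\le t}\big(d(z_r)-\hat d_r\big),\qquad Z=\max_a(\xi_{U,a}-\kappa w_a)_+ .$$
We claim that $\mathbb EZ\le\nu$.

By (6) there is an absolute constant $C_0\ge1$ with $\mathbb Ee^{sX}\le1+s\,\mathbb EX+C_0s^2$ for $|s|\le1$. Fix $a\notin o$ and put $\varphi=4\kappa L/(C_0w_a)$. For large $L_0$,
$$1\le\varphi\le4L/w_a^2\le q_{t,a}/\eta .$$
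So, conditionally on the past,
$$\mathbb E\exp\big(\varphi\eta(d_a(z_t)-\hat d_{t,a})\big)\le\exp(C_0\varphi^2\eta^2/q_{t,a})\le\exp(C_0\varphi^2\eta^2w_a^2/\mu^2).$$
Iterating gives $\mathbb Ee^{\varphi\xi_{t,a}}\le\exp\big(C_0\varphi^2w_a^2/(8L)\big)$ for $t\le2T$. Therefore, for large $L_0$,
$$\mathbb E(\xi_{t,a}-\kappa w_a)_+\le\mathbb Ee^{\varphi(\xi_{t,a}-\kappa w_a)}\le e^{-2\kappa^2L/C_0}\le\nu/N .$$
Summing over $a$ and averaging over the independent time $U$ proves the claim.

**Step 5: the new certificate.** Write $s=s_{U+1}$ and $\alpha=2\kappa+\eta U\in[1/4,1]$. By definition,
$$\eta\sum_{t\le U}d(z_t)=D_U+\kappa w+\xi_U .$$
Using subadditivity, then (4), then (8), we obtain
$$\begin{aligned}
M(\alpha g(\bar z')+s)&\le2\kappa G+M\Big(\eta\sum_{t\le U}g(z_t)+s-2\kappa w\Big)\\
&=2\kappa G+M(D_U+s+\xi_U-\kappa w)-\eta\sum_{t\le U}\langle z_t,d(z_t)\rangle\\
&\le2\kappa G+P_U+2Z .
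\end{aligned}$$
The left side is at least $\alpha M(g(\bar z')+s)\ge\frac14M(g(\bar z')+s)$.

Let $b'=\mu|o'\setminus o^*|$. Then $\mu|o\setminus o'|\le b+b'$, and the definition of $w'$ gives
$$G'\le G/32+4P_U+8Z+b+b',\qquad \nu W'\le F_o(z_{U+1})+\nu N+b+b'.$$

If a player's anchors in $o'$ and $o^*$ differ, then $z_{U+1}$ puts at least half of that player's mass outside $o^*$. Thus $b'\le2F_{o^*}(z_{U+1})$. Also $\mathbb EF_{o^*}(z_{U+1})\le4\Phi$, because $U$ is uniform.

Combining these bounds with (10) and Step 4, there is an absolute constant $C_1\ge1$ such that
$$\mathbb Eb'\le C_1\Phi,\qquad\mathbb E\,\nu W'\le C_1(b+\Phi+\Gamma),\qquad\mathbb EG'\le G/32+C_1(\nu W+b+\Phi+\Gamma).$$

Let $K=32C_1$ and $V=G+K\nu W+2K^2b$. Define $V'$ in the same way, with the same μ. The three inequalities give $\mathbb EV'\le V/32+C(\Phi+\Gamma)$. Choosing θ in (11) to be a small absolute constant, we obtain
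$$\mathbb EV'\le V/16+C_2\Gamma,\qquad\Phi\le C(V+\Gamma), \tag{12}$$
with $C_2$ absolute.

The expected number of queries in the epoch is
$$2\sum_{t,a}\mathbb Eq_{t,a}\le2\sum_t\Big(\mu^2W+\frac{\mathbb EF_o(z_t)}\mu\Big)\le\frac{CL}\nu(\nu W+b+\Phi)\le\frac{CL}\nu(V+\Gamma). \tag{13}$$

**Step 6: iteration.** Let $V_r$ and $\Gamma_r$ be the values of $V$ and Γ after $r$ epochs, evaluated at $\mu=2^{-r}$. Halving μ does not increase $V$, and $\Gamma_r\le8\Gamma_{r+1}$. Initially $G\le4$, so $V_0\le CN\le C\Gamma_0$.

Choose an absolute constant $C_3\ge16C_2$ with $V_0\le C_3\Gamma_0$. If $\mathbb EV_r\le C_3\Gamma_r$, then (12) gives
$$\mathbb EV_{r+1}\le C_3\Gamma_r/8\le C_3\Gamma_{r+1}.$$
By induction $\mathbb EV_R\le C_3\Gamma_R$, which is the first assertion.

By (13), the epoch with $\mu=2^{-r}$ uses at most $C(r+\log N)(W^*+8^rG^*)$ queries in expectation. Summing over $r<R$ proves the second assertion. ∎

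## 5. The upper bounds

### Proof of Theorem 2

For $k=1,2,\dots$, run the following stage with fresh samples.

1. Put $h=2^kN$ and $\varepsilon_h=\max\{\varepsilon,1/(7h)\}$. Let $R$ be the least integer with $8^{-R}\le\varepsilon_h/(2h)$.
2. Run Search$(R)$. Abandon the stage if it would exceed $h\log^2h$ queries.
3. If $\varepsilon<1/(7h)$, replace the resulting certificate $(z,o,w)$ by $(o,o,w/2)$.
4. If the weight is at most $4h$, run the test of Lemma 7 with $\delta'=2^{-k-3}\delta$. If it accepts, output the certificate's profile and stop.

By Lemma 7 and a union bound, the probability of ever outputting a profile of gap greater than ε is at most δ. Each stage uses at most $Ch(\log^2h+\log(1/\delta))$ queries.

We now bound the number of stages. Let $\nu=8^{-R}$. Then $\nu>\varepsilon_h/(16h)$, so $R=O(\log h)$. Take the certificate of Lemma 5, and suppose $h\ge81H/\gamma^3$. Then
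$$G^*\le16\gamma\nu h,\qquad W^*\le\gamma h .$$
By Proposition 8, the uncapped search has $\mathbb E[G+\nu W]\le C\gamma\nu h$, and it uses at most $C\gamma h\log^2h$ queries in expectation.

Fix γ to be a small enough absolute constant. By Markov's inequality, with probability at least $15/16$ the search finishes within its cap and $G+\nu W\le\nu h$. On this event $G\le\varepsilon_h/2$ and $W\le h$.

If $\varepsilon_h=\varepsilon$, the certificate has padded gap at most $\varepsilon/2$. Otherwise $GW\le1/14$, and by Lemma 6 the rounded certificate has padded gap 0 and weight at most $4h$. In either case the test accepts with probability at least $15/16$.

So every stage with $h\ge81H/\gamma^3$ stops with conditional probability at least $7/8$. Since $N\le27H$, the first such stage has $h=O(H)$. The costs of the earlier stages form a geometric sum. Afterwards $h$ doubles at each stage, while the probability of continuing falls by a factor of at least 8. The algorithm therefore stops almost surely and satisfies the stated bound. ∎

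The algorithm is also computationally simple. Each $z_t$ is found by solving at most one monotone scalar equation per player, and a stage has polynomially many rounds in $h$.

### Proof of the upper bound in Theorem 1

Fix $A$. By Lemma 5, it has a certificate $(z,o,w)$ with $G\le\varepsilon/2$ and $W\le324H$. Write $d^A$ and $d^B$ for $d(z)$ computed in $A$ and in the true matrix $B$.

For each $a\notin o$ and each sign $\sigma=\pm1$, run a one-sided sequential test. It takes probes $X_1,X_2,\dots$ of $a$ at $z$ until
$$S_k:=\sum_{l\le k}\Big(\frac{w_a}2+\sigma(d^A_a-X_l)\Big)\ge\frac6{w_a}\log\frac2\delta .$$
If all the tests end, output $z$. Alternate these queries with those of the algorithm of Theorem 2, run with error probability $\delta/2$, and return the first answer produced. The combined algorithm stops almost surely on every instance.

*Correctness.* Suppose first that $|d_a^B-d_a^A|\le w_a$ for all $a$. By (4) and (5), the gap of $z$ in $B$ is then at most $2G\le\varepsilon$.

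Otherwise, some test has drift at most $-w_a/2$. For that test, (6) shows that $e^{w_aS_k/6}$ is a supermartingale. By Ville's inequality, the test ends with probability at most $\delta/2$. In both cases the total error probability is at most δ.

*Cost on $A$.* If $B=A$, every test has drift $w_a/2$. For $k\ge24w_a^{-2}\log(2/\delta)$, (6) shows that it lasts beyond $k$ probes with probability at most $e^{-kw_a^2/192}$. Its expected length is thus $O(w_a^{-2}\log(1/\delta))$. Summing over the tests gives $\mathbb E_A\tau\le CH\log(1/\delta)$. ∎

## 6. Proof of Theorem 3

Let $\beta=20\varepsilon\le1/(2n)$. Draw $u$ uniformly from $\{0,1\}^n$, and let $\bar u$ be the mean of its coordinates. Use standard Gaussian noise and the game
$$A^u_{ij}=\tfrac12\mathbf 1\{i=j\}+\beta u_i .$$
The column strategy with coordinates $1/n+2\beta(\bar u-u_i)$ shows that $\operatorname{val}(A^u)\le1/(2n)+\beta\bar u$.

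For the algorithm's output $(x,y)$, put $e_i=y_i/2-1/(2n)$ and $S=\{i:e_i>0\}$. If the output is correct, then $(A^uy)_i\le\operatorname{val}(A^u)+2\varepsilon$ for all $i$, and so
$$e_i\le\beta(\bar u+0.1-u_i).$$

Suppose also that $\bar u\in[0.4,0.6]$. Then every $e_i$ is at most $0.7\beta$, and $e_i\le-0.3\beta$ whenever $u_i=1$. Since $\sum_ie_i=0$, it follows that
$$|S|\ge n/6\qquad\text{and}\qquad u_i=0\ \text{ for all }i\in S. \tag{14}$$
For large $n$, (14) therefore has probability at least $1/2$.

Given the transcript, including the algorithm's randomness, the bits $u_i$ are independent. The posterior odds of $u_i=1$ equal the likelihood ratio $\Lambda_i$ of the observations from row $i$. So the posterior probability that $u$ vanishes on $S$ is
$$\prod_{i\in S}(1+\Lambda_i)^{-1}\le\Big(1+\sum_{i\in S}\Lambda_i\Big)^{-1}.$$
Hence, with probability at least $1/4$, both $|S|\ge n/6$ and $\sum_{i\in S}\Lambda_i\le3$. On that event, Jensen's inequality gives
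$$\sum_i|\log\Lambda_i|\ge|S|\log(|S|/3)\ge\frac n6\log\frac n{18}.$$

Let $\tau_i$ be the number of queries to row $i$. We may assume it has finite mean. Then $\log\Lambda_i$ equals $\pm\beta^2\tau_i/2$ plus β times the sum of the noise in that row. Thus
$$\mathbb E|\log\Lambda_i|\le\tfrac12\beta^2\,\mathbb E\tau_i+\beta\sqrt{\mathbb E\tau_i}\le\beta^2\,\mathbb E\tau_i+\tfrac12 .$$
Combining the last two displays,
$$\beta^2\,\mathbb E\tau\ge\frac n{24}\log\frac n{18}-\frac n2 .$$
So for large $n$, some $A^u$ requires at least $c\,n\log n/\varepsilon^2$ queries in expectation.

Finally, $H\le2n/\varepsilon^2$, which equals $3200n^3$ when $\varepsilon=1/(40n)$. In that case the bound is $\Omega(H\log H)$. ∎

## 7. What remains

Theorem 1 determines the complexity of each game up to absolute constants, under the stated condition on its value. Theorem 2 attains it with one algorithm, up to a constant factor when $\log(1/\delta)\ge\log^2(2+H)$ and up to a factor $O(\log^2(2+H))$ always.

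I have not determined whether the worst-case additive cost of not knowing the game is $H\log H$, $H\log^2H$, or something between. For strict saddle points with very small gaps, and for $m=1$, the specialized bounds of [5–7] can have smaller logarithmic factors than Theorem 2.
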